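\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\S}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\mathrm{st}}

\title{The growth rate determines almost every consecutive pattern\\ up to Wilf equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the problem of deciding which of two consecutive patterns is more avoided, on a set that contains almost all patterns of length $m$. On this set the growth rates are ordered by two explicit rational numbers, and two patterns have the same growth rate only if they are Wilf equivalent. For every non-monotone pattern, we also determine the distance from its growth rate to the Local Lemma bound, up to a factor $1+O(m^{-2})$. This yields the limiting distribution of the growth rate of a random pattern.
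\end{abstract}

\section{Introduction}

Write $\S_n$ for the set of permutations of length $n$, and $\st(x_1,\dots,x_k)$ for the permutation with the same relative order as $x_1,\dots,x_k$. An \emph{occurrence} of the consecutive pattern $\sigma\in\S_m$ in $\pi\in\S_n$ is a window $(\pi_{i+1},\dots,\pi_{i+m})$ with standardization $\sigma$. Let $\alpha_n(\sigma)$ count the permutations in $\S_n$ with no occurrence. Two patterns are \emph{c-Wilf equivalent} if these counts agree for all $n$. They are \emph{strongly c-Wilf equivalent} if, for all $n$, their numbers of occurrences have the same distribution on $\S_n$. For instance, a pattern is strongly c-Wilf equivalent to its reverse.

The systematic study of $\alpha_n(\sigma)$ began with Elizalde and Noy~\cite{en03}. Elizalde~\cite{e06} proved the existence of the \emph{growth rate}
$$
\rho_\sigma=\lim_{n\to\infty}\left(\frac{\alpha_n(\sigma)}{n!}\right)^{1/n},
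$$
and later identified the patterns that maximize and minimize it, both in $\S_m$ and among non-overlapping patterns~\cite{e13}. Perarnau~\cite{p13} bounded $\rho_\sigma$ with Suen's inequality and the Local Lemma. He showed that most patterns lie close to the lower bound, and raised the question of the distribution of $\rho_\sigma$ for a random $\sigma$. The extremal results are special cases of the following problem, which the survey~\cite[Section~5.2]{e16} describes as wide open.

\begin{problem}\label{prob}
Given $\sigma,\tau\in\S_m$, decide whether $\alpha_n(\sigma)>\alpha_n(\tau)$ for all large $n$.
\end{problem}

For words, Guibas and Odlyzko~\cite{go81} solved the corresponding problem in terms of autocorrelations. For permutations, $1/\rho_\sigma$ is a zero of a power series that is rarely known in closed form. Approximating it will never separate two inequivalent patterns with the same growth rate, so such coincidences have to be ruled out.

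The closest earlier results concern equivalence rather than growth. Khoroshkin and Shapiro~\cite{ks11} and Nakamura~\cite{n11} gave a sufficient condition for strong c-Wilf equivalence. Dwyer and Elizalde~\cite{de18} and Lee and Sah~\cite{ls19} gave necessary conditions, which complete the classification of non-overlapping patterns. Their proofs use the whole sequence $\alpha_n(\sigma)$, and do not show what the single number $\rho_\sigma$ determines.

We say that $\sigma$ \emph{overlaps at} $j\in\{1,\dots,m-1\}$ if $\st(\sigma_1,\dots,\sigma_j)=\st(\sigma_{m-j+1},\dots,\sigma_m)$. Let $O_\sigma$ be the set of such $j$, and let $\ell(\sigma)=\max O_\sigma$. Given a word $w=j_1\dots j_{r-1}$ over $\{1,\dots,m-1\}$, place $r$ windows of length $m$ so that the $t$-th shares $j_t$ positions with the next. They cover $n(w)=rm-\sum j_t$ positions. Let $P_w=P_w(\sigma)$ be the probability that all these windows are occurrences of $\sigma$ in a uniform permutation of length $n(w)$. Define
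$$
\Delta_\sigma=\sum_{j}P_j,\qquad \Theta_\sigma=\sum_{j,k}P_{jk}.
$$
These rational numbers depend only on $m$ and on the first and last $\ell(\sigma)$ entries of $\sigma$; formulas are given in~\eqref{eq:P2} and~\eqref{eq:P3}. Our main result solves Problem~\ref{prob} for almost all patterns.

\begin{theorem}\label{thm:main}
There are sets $\G_m\subseteq\S_m$ with $|\G_m|/m!\to1$ such that, for all $\sigma,\tau\in\G_m$,
\begin{enumerate}
\item $\rho_\sigma>\rho_\tau$ if and only if either $\Delta_\sigma>\Delta_\tau$, or $\Delta_\sigma=\Delta_\tau$ and $\Theta_\sigma<\Theta_\tau$;
\item $\rho_\sigma=\rho_\tau$ if and only if $\sigma$ and $\tau$ are strongly c-Wilf equivalent.
\end{enumerate}
\end{theorem}

Thus, for any two patterns in $\G_m$, either $\alpha_n(\sigma)=\alpha_n(\tau)$ for all $n$, or one count is exponentially larger than the other. Configurations of at most three occurrences decide which case holds.

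Our second result applies to all non-monotone patterns. For large $m$, let $\rho_*$ be the largest root of $\rho^{m-1}(1-\rho)=1/m!$. This is the best lower bound allowed by the Local Lemma condition used in~\cite{p13}.

\begin{theorem}\label{thm:est}
Uniformly over all non-monotone $\sigma\in\S_m$,
$$
\rho_\sigma=\rho_*+\left(1+O(m^{-2})\right)\Delta_\sigma .
$$
\end{theorem}

This lets us answer Perarnau's question. Let $X_1,X_2,\dots$ and $Y_1,Y_2,\dots$ be independent and uniform in $[0,1]$. Let $O$ be the set of $j$ with $\st(X_1,\dots,X_j)=\st(Y_j,\dots,Y_1)$. It contains $1$ and is almost surely finite. Let $x_{j,0},\dots,x_{j,j}$ be the lengths, from left to right, of the intervals into which $X_1,\dots,X_j$ cut $[0,1]$, and define $y_{j,i}$ in the same way. Put
$$
\Lambda=\min_{j\in O}\ \sum_{i=0}^j\left(x_{j,i}\log\frac{2x_{j,i}}{x_{j,i}+y_{j,i}}+y_{j,i}\log\frac{2y_{j,i}}{x_{j,i}+y_{j,i}}\right).
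$$

\begin{theorem}\label{thm:law}
If $\sigma$ is uniform in $\S_m$, then $-\frac1m\log\left(m!^2(\rho_\sigma-\rho_*)\right)$ converges in distribution to $\Lambda$.
\end{theorem}

The proof of Theorem~\ref{thm:main} has three parts. A comparison of denominators shows that any difference in $\Delta$ is visible in the growth rate. Next we regard $\Delta_\sigma=\Delta_\tau$ as a Diophantine equation in the entries of the patterns. Following the strategy of Pila and Zannier~\cite{pz08}, we show that its typical solutions come from finitely many linear symmetries. Finally, each symmetry either gives an equivalence or typically changes $\Theta$. Like Lee and Sah, we write cluster probabilities as integrals, but our asymptotics are in $m$ rather than in the number of occurrences.

Section~\ref{sec:est} contains the proof of Theorem~\ref{thm:est} and the comparison of denominators. Section~\ref{sec:law} gives the integral formulas and proves Theorem~\ref{thm:law}. Coincidences of $\Delta$ and of $\Theta$ are studied in Sections~\ref{sec:delta} and~\ref{sec:theta}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}.

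\section{An estimate of $\rho_\sigma$}\label{sec:est}

The cluster method of Goulden and Jackson~\cite{gj79}, in its form for permutations~\cite{en12}, shows that the numbers $P_w$ determine the distribution of the number of occurrences. In particular, $\sum_n\alpha_n(\sigma)z^n/n!=1/\omega_\sigma(z)$, where
$$
\omega_\sigma(z)=1-z+Q_1(z)-Q_2(z)+Q_3(z)-\cdots,\qquad Q_r(z)=\sum_{|w|=r-1}P_wz^{n(w)}.
$$
Here $Q_1(z)=z^m/m!$, $Q_2(1)=\Delta_\sigma$ and $Q_3(1)=\Theta_\sigma$. As in~\cite{e13}, we locate the first zero by truncating this alternating series. Let $m$ be large and put $z_1=1+2/m!$.

\begin{lemma}\label{lem:omega}
Let $\sigma\in\S_m$ be non-monotone. Then
\begin{enumerate}
\item $Q_{r+1}\le\frac34Q_r$ on $[0,z_1]$;
\item $\omega_\sigma'=-1+O(m/m!)$ on $[1,z_1]$, and $1/\rho_\sigma$ is the only zero of $\omega_\sigma$ in this interval;
\item $\Theta_\sigma=O(\Delta_\sigma/m^2)$.
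\end{enumerate}
\end{lemma}

\begin{proof}
The last $m-j$ entries of a new window must appear in a prescribed order, which is independent of the order of the earlier entries. Hence
\begin{equation}\label{eq:ext}
P_{wj}\le P_w/(m-j)! .
\end{equation}
Only monotone patterns overlap at $m-1$. So $Q_{r+1}(z)\le(e^z-1-z)Q_r(z)$, which gives part~1.

On $[1,z_1]$ we have $Q_r'\le rmQ_r$, which gives the estimate of $\omega_\sigma'$. By part~1, $\omega_\sigma>0$ on $[0,1]$ and $\omega_\sigma(z_1)\le1-z_1+Q_1(z_1)<0$. By Pringsheim's theorem, the first positive zero of $\omega_\sigma$ is the radius of convergence of $1/\omega_\sigma$. This proves part~2.

For part~3, let $j,k\in O_\sigma$ and put $d=m-j$ and $d'=m-k$. Consider the permutations of length $m+d+d'$ counted by $P_{jk}$. An entry lying in all three windows has a prescribed value. There are at most $2(d+d')$ other positions, and we assign each to a window containing it. The permutation is determined by the sequence of assigned windows, read in increasing order of value. So there are at most $9^{d+d'}$ such permutations. If $d\le d'$, then $P_j\ge1/(m+d)!$ gives $P_{jk}\le(81/m)^{d'}P_j$. The case $d\geq d'$ is symmetric, and summing over $d,d'\ge2$ finishes the proof.
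\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
The number $z_*=1/\rho_*$ is the zero of $1-z+z^m/m!$ in $[1,z_1]$. By parts~1 and~3 of Lemma~\ref{lem:omega}, $\omega_\sigma(z_*)=-(1+O(m^{-2}))\Delta_\sigma$. By part~2 and the mean value theorem, $z_*-1/\rho_\sigma=(1+O(m^{-2}))\Delta_\sigma$. It remains to multiply by $\rho_*\rho_\sigma=1+O(1/m!)$.
\end{proof}

When the overlaps are short, even the smallest possible difference in $\Delta$ decides the comparison.

\begin{lemma}\label{lem:compare}
Fix $L$ and let $m$ be large. Let $\sigma,\tau\in\S_m$ with $\ell(\sigma)\le L$.
\begin{enumerate}
\item If $\Delta_\sigma\ne\Delta_\tau$, then $\rho_\sigma-\rho_\tau$ has the sign of $\Delta_\sigma-\Delta_\tau$.
\item If $P_j(\sigma)=P_j(\tau)$ for all $j$ and $\Theta_\sigma\ne\Theta_\tau$, then $\rho_\sigma-\rho_\tau$ has the sign of $\Theta_\tau-\Theta_\sigma$.
\end{enumerate}
\end{lemma}

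\begin{proof}
By~\eqref{eq:ext}, $\Delta_\sigma\le m^{O(1)}/m!^2$. If $\Delta_\tau\ge2\Delta_\sigma$, the claim follows from Theorem~\ref{thm:est} or, for monotone $\tau$, from the fact that monotone patterns have strictly the largest growth rate~\cite{e13,p13}. Otherwise $1/(2m-\ell(\tau))!\le2\Delta_\sigma$, and so $(m-\ell(\tau))!\ge m!/5^m$.

By~\eqref{eq:ext}, there is then a constant $C$ such that both patterns satisfy $Q_r\le C^m/m!^r$ on $[1,z_1]$ for $r\le4$. Let $z=1/\rho_\tau$. By Lemma~\ref{lem:omega}, $\rho_\sigma-\rho_\tau$ has the sign of $-\omega_\sigma(z)=\omega_\tau(z)-\omega_\sigma(z)$. Since $z=1+O(1/m!)$, this number equals
$$
\Delta_\sigma-\Delta_\tau+O(mC^m/m!^3).
$$
If the polynomials $Q_2$ agree, it equals $\Theta_\tau-\Theta_\sigma+O(mC^m/m!^4)$. Now $(2m)!\,\Delta$ and $(3m)!\,\Theta$ are integers. So a nonzero difference is at least $4^{-m}/m!^2$ in the first case and $27^{-m}/m!^3$ in the second, and it exceeds the error term.
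\end{proof}

\section{The distribution of $\rho_\sigma$}\label{sec:law}

We first recall from~\cite{p13} that long overlaps are rare. For uniform $\sigma\in\S_m$ and fixed $L$,
\begin{equation}\label{eq:tail}
\Pr(\ell(\sigma)>L)\le\frac{2}{(L+1)!}+o(1).
\end{equation}
Indeed, an overlap at $j\le m/2$ has probability $1/j!$. An overlap at $m-d$, with $2\le d<m/2$, forces $\lfloor m/d\rfloor$ disjoint blocks of length $d$ to form the same pattern, which has probability at most $2^{-m/6}$.

Let $\ell=\ell(\sigma)\le m/2$ and $N=m+1$. For $j\in O_\sigma$, the values $\sigma_1,\dots,\sigma_j$ cut $[0,N]$ into $j+1$ intervals, the \emph{head cells} of level $j$. The last $j$ values of $\sigma$ cut it into the \emph{tail cells} of level $j$. The $i$-th head cell and the $i$-th tail cell of a level are \emph{partners}, and their lengths are $a_{j,i}$ and $b_{j,i}$, for $0\le i\le j$. The cells of level $\ell$ are the \emph{top cells}. We denote them by $H_i$ and $T_i$, and their lengths by $a_i$ and $b_i$.

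The first $\ell$ and last $\ell$ values together cut $[0,N]$ into $2\ell+1$ \emph{atoms} $c$, of lengths $\theta_c$. Each atom is the intersection of some $H_k$ and some $T_i$. Regarding it as an edge $H_kT_i$, we get a connected graph with $2\ell+2$ vertices and $2\ell+1$ edges, that is, a tree $\T$. Delete the edge $c$ and take the component containing its head end. Then $\theta_c$ is the total length of the head cells in this component minus that of the tail cells.

The \emph{type} of $\sigma$ consists of $\ell$ and the relative order of its first $\ell$ and last $\ell$ entries. Its \emph{parameter} is $v=(a_0,\dots,a_\ell,b_0,\dots,b_\ell)$, a point of the space $V$ defined by $\sum a_i=\sum b_i$. The type determines $O_\sigma$ and $\T$, and it expresses all lengths as linear forms in $v$. The $\theta_c$ are coordinates on $V$. At most $(m-2\ell)!$ patterns have a given type and parameter, so $o(m^{2\ell})$ parameters account for only $o(m!)$ patterns.

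Generate the random permutation from independent uniform variables in $[0,1]$. Conditioned on being an occurrence, a window consists of order statistics. Its first $\ell$ and last $\ell$ entries then cut $[0,1]$ into intervals whose lengths $x=(x_c)$ have the Dirichlet density
$$
D_\theta(x)=\Gamma(N)\prod_c\frac{x_c^{\theta_c-1}}{\Gamma(\theta_c)} .
$$
For a cell $C$, put $x(C)=\sum_{c\subseteq C}x_c$. Let $x^H_j$ and $x^T_j$ be the vectors of these sums over the head cells and over the tail cells of level $j$.

Let $w=j_1\dots j_{r-1}$ be a word over $O_\sigma$. The entries shared by windows $t$ and $t+1$ have a prescribed order, so they are described by their vector of spacings $y_t$. Given the shared entries, the windows are independent. By Bayes' formula,
\begin{equation}\label{eq:Pw}
m!^rP_w=\int\prod_{t=1}^rf_t(y_{t-1},y_t)\,dy_1\cdots dy_{r-1},
\end{equation}
where $f_t$ is the density of $(x^H_{j_{t-1}},x^T_{j_t})$, with the missing argument omitted for $t=1$ and $t=r$. Write $\mathbf a_j=(a_{j,i})_i$ and $\mathbf b_j=(b_{j,i})_i$. For $j,k\in O_\sigma$ we obtain
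\begin{align}
P_j&=\frac1{(2m-j)!}\prod_{i=0}^j\frac{\Gamma(a_{j,i}+b_{j,i}-1)}{\Gamma(a_{j,i})\Gamma(b_{j,i})},\label{eq:P2}\\
m!^3P_{jk}&=\int D_\theta(x)\,D_{\mathbf b_j}(x^H_j)\,D_{\mathbf a_k}(x^T_k)\,dx.\label{eq:P3}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Fix $L$ and suppose that $\ell(\sigma)\le L$. By Theorem~\ref{thm:est}, \eqref{eq:P2} and Stirling's formula, the variable in the statement differs by $o(1)$ from the expression defining $\Lambda$, evaluated at $O=O_\sigma$, $x_{j,i}=a_{j,i}/N$ and $y_{j,i}=b_{j,i}/N$. The vector $(\sigma_i/N,\sigma_{m+1-i}/N)_{i\le L}$ converges in distribution to $(X_i,Y_i)_{i\le L}$. The minimum restricted to $j\le L$ is an almost everywhere continuous function of this vector. Now let $L\to\infty$ and use~\eqref{eq:tail}.
\end{proof}

Formula~\eqref{eq:P2} has symmetries, which will play a central role. Consider two types with the same set of overlaps. A \emph{rearrangement} is a bijection between their cells with the following properties. It preserves levels, partners, and inclusions among head cells and among tail cells. It sends all head cells to head cells, in which case it is \emph{direct}, or all of them to tail cells. It need not preserve the left-to-right order. Two patterns are \emph{matched} by a rearrangement if corresponding cells have equal lengths.

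\begin{lemma}\label{lem:match}
If $\sigma$ and $\tau$ are matched by a rearrangement, then $P_j(\sigma)=P_j(\tau)$ for all $j$. If it is direct and maps the tree of $\sigma$ to the tree of $\tau$, then $P_w(\sigma)=P_w(\tau)$ for all $w$, and so the patterns are strongly c-Wilf equivalent.
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{eq:P2}. In the second, corresponding atoms have equal lengths and lie in corresponding cells. So the two integrals~\eqref{eq:Pw} differ only by a permutation of the coordinates of each $y_t$.
\end{proof}

\section{Patterns with the same $\Delta$}\label{sec:delta}

The aim of this section is to show that rearrangements explain almost all coincidences of $\Delta$.

\begin{proposition}\label{prop:delta}
Fix $L$. After discarding $o(m!)$ patterns, any two $\sigma,\tau\in\S_m$ with $\ell(\sigma),\ell(\tau)\le L$ and $\Delta_\sigma=\Delta_\tau$ are matched by a rearrangement.
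\end{proposition}

Fix $m$ and two types, marking the second with primes. Let $X$ be the complex affine space of parameters with $\sum a_i=\sum b_i=N$. It has dimension $2\ell$, and~\eqref{eq:P2} makes $\Delta$ a meromorphic function on it. Define $X'$ and $\Delta'$ likewise. Each rearrangement has a graph in $X\times X'$, on which corresponding cells have equal lengths. We first find the algebraic families of solutions of $\Delta=\Delta'$.

\begin{lemma}\label{lem:alg}
Let $Y\subseteq X\times X'$ be an irreducible algebraic variety whose projections to $X$ and to $X'$ are both dominant. If $\Delta=\Delta'$ on $Y$, then $Y$ is contained in the graph of a rearrangement.
\end{lemma}

\begin{proof}
Assume that $\ell\ge\ell'$. Put
$$
s_i=a_i+b_i-1,\qquad E=\prod_{i=0}^\ell\frac1{\Gamma(a_i)\Gamma(b_i)},
$$
so that $P_\ell$ is a constant multiple of $E\prod_i\Gamma(s_i)$. Let $Y^\circ$ be a nonempty smooth Zariski open subset of $Y$ on which both projections are submersions. Then $s=(s_1,\dots,s_\ell)$ is a submersion on $Y^\circ$. A \emph{special fibre} is a connected component of $\{y\in Y^\circ:s(y)=-n\}$, where $n$ is a vector of positive integers. Special fibres are smooth and irreducible. Their union is Zariski dense in $Y$, since the image under $s$ of a nonempty Zariski open set contains some point $-n$.

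\emph{Step 1: poles.} Let $Z$ be a special fibre, and let $y\in Z$ satisfy $E(y)\ne0$; such points are dense in $Z$. By the order of a meromorphic germ at $y$ we mean the multiplicity of its numerator minus that of its denominator.

The $j+1$ numbers $a_{j,i}+b_{j,i}-1$ have the positive sum $2N-j-1$. So at most $j$ of them are poles of $\Gamma$, and $P_j$ has order at least $-j$. The same holds for $P'_j$. On the other hand, $P_\ell$ has order exactly $-\ell$. Hence $\ell'=\ell$, and $\ell$ of the numbers $s'_i(y)$ are nonpositive integers. The remaining one is an integer as well. By continuity, all $s'_i$ are constant integers on $Z$.

The differentials $ds'_i$ therefore vanish along the fibres of $s$ at a Zariski dense set of points, and so everywhere on $Y^\circ$. Thus $s'=(s'_1,\dots,s'_\ell)$ is locally a function of $s$. As $s'$ is also a submersion, the two maps locally have the same fibres. It follows that $a=(a_i)$ and $a'=(a'_i)$ are both submersions from $Z$ to the affine space where the coordinates sum to $N$.

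Number the primed pairs so that $s'_1,\dots,s'_\ell$ are nonpositive on $Z$. The terms of order $-\ell$ in $\Delta=\Delta'$ show that $E(y)/\prod_{i\ge1}ds_i$ is a constant multiple of $E'(y)/\prod_{i\ge1}ds'_i$. Since $s'$ is locally a function of $s$, the ratio of the two products of differentials does not depend on $y\in Z$. We conclude that
\begin{equation}\label{eq:E}
E=hE'\quad\text{on $Z$, for a constant $h\ne0$.}
\end{equation}

\emph{Step 2: zeros.} Let $\mathcal F$ be the list of the $2\ell+2$ functions $a_i,b_i$ on $Z$, and let $\mathcal F'$ be the primed list. We claim that they agree up to order.

Two algebraically dependent members $f,g$ of the same list satisfy $f\pm g\in\mathbb Z$, by the submersion property. Two algebraically independent functions $f,g$ can both be constant on only finitely many hypersurfaces of $Z$, because $df\wedge dg$ vanishes on each of them.

Let $f\in\mathcal F$. For all but finitely many integers $z$, either $f$ or its partner is a nonpositive integer on $\{f=z\}$, and so $E$ vanishes there. By~\eqref{eq:E}, some member of $\mathcal F'$ is a constant integer on each component of these hypersurfaces. Hence $f$ is algebraically dependent on some $f'\in\mathcal F'$. Moreover, $f'$ is an integer on all but finitely many of the hypersurfaces on which $f$ is an integer. The same holds with the lists exchanged.

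The image of $(f,f')$ is an irreducible plane curve with finitely many points removed. A branch of this curve at $f=+\infty$ is an algebraic function with integer values at all large integers. Its finite differences of high order tend to $0$, so they eventually vanish, and $f'$ is a polynomial in $f$. By symmetry $f$ is a polynomial in $f'$. Both polynomials are then affine with integer slopes, and so $f'\pm f\in\mathbb Z$.

Every member of $\mathcal F'$ is thus an affine function of $a$, and~\eqref{eq:E} extends to the whole affine space $\sum a_i=N$. Fix $f\in\mathcal F$ and consider the order of vanishing of $E$ along $\{f=z\}$, as a function of $z\in\mathbb Z$. Each member of $\mathcal F$ of the form $f+c$ causes a drop by $1$ between $z=-c$ and $z=1-c$. Each member of the form $c-f$ causes a rise by $1$ between $z=c-1$ and $z=c$. A drop and a rise cancel only if two members have sum $1$. This does not happen, since the only constant sums are $s_i+1\ne1$ and, when $\ell=1$, also $N$. Over all parallel classes there are therefore $2\ell+2$ jumps, and they determine $\mathcal F$. As $E'$ has the same jumps and $\mathcal F'$ has $2\ell+2$ members, the claim follows.

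\emph{Step 3: conclusion.} There are finitely many bijections between the two lists, and the special fibres are Zariski dense. So one bijection is valid on all of $Y$. A sum of $\ell+1$ of the coordinates is constant on $X$ only if they are all the $a_i$ or all the $b_i$. Also, $a_i+b_k$ is constant on the fibres of $s$ only if $i=k$. Hence the pairs $(a'_i,b'_i)$ are a permutation of the pairs $(a_i,b_i)$, or of the pairs $(b_i,a_i)$.

In particular $P_\ell=P'_\ell$ on $Y$. If $\ell>1$, subtract these terms, project $Y$ to the lengths of the highest remaining levels, and repeat the argument. We find that the sets of overlaps agree, and that the pairs of partners correspond at every level. The choice between head and tail is the same at all levels, because the length of a head cell is a nonconstant function of $a$ alone. Inclusions are preserved, because distinct sets of top head cells have distinct total lengths as functions on $X$, and likewise for tail cells.
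\end{proof}

To pass to integer solutions we need two published results. First, van den Dries and Speissegger~\cite{ds00} proved that the restriction of $\Gamma$ to $(0,\infty)$ is definable in an o-minimal expansion of the real field. We work in that structure. Second, we use the block form of the Pila--Wilkie theorem~\cite{pw06}; see~\cite[Section~3]{p11} or~\cite[Section~8]{bd22}.

\begin{theorem}[Pila--Wilkie]\label{thm:pw}
Let $(Z_t)$ be a definable family of subsets of $\R^n$, and let $\eps>0$. There are a constant $c$ and finitely many definable families of sets, called blocks, with the following properties. Each block is a relatively open subset of a semialgebraic set. For all $t$ and all $N\ge1$, the rational points of height at most $N$ in $Z_t$ are covered by at most $cN^\eps$ blocks contained in $Z_t$.
\end{theorem}

We also use a standard consequence of cell decomposition. In a definable family of subsets of $\R^d$ with empty interior, each member has $O(N^{d-1})$ integer points in $[0,N]^d$.

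\begin{proof}[Proof of Proposition~\ref{prop:delta}]
It suffices to treat one pair of types. Let $Z_m$ be the set of real points of $X\times X'$ at which all cell lengths are at least $1$ and $\Delta=\Delta'$. These sets form a definable family when $m$ is a real parameter. By Theorem~\ref{thm:pw}, the integer points of $Z_m$ are covered by $O(N^{1/2})$ blocks.

Take one block, remove from it the graphs of all rearrangements, and call the result $B$. Let $p$ and $p'$ be the projections to the real parts of $X$ and $X'$. Let $B_1$ be the set of points of $B$ having a neighbourhood in $B$ whose image under $p$ has empty interior, and let $B_2=B\setminus B_1$. A definable set with empty interior has measure zero, so $p(B_1)$ has empty interior.

We claim that $p'(B_2)$ has empty interior too. Cover $B$ by countably many relatively open semialgebraic subsets, and stratify each into finitely many connected real analytic semialgebraic manifolds. Every point of $B_2$ lies in the closure of a stratum $M$ such that $p(M)$ has nonempty interior. The complex Zariski closure $Y$ of $M$ is irreducible, has the same dimension as $M$, and dominates $X$. Suppose that it also dominates $X'$. The identity $\Delta=\Delta'$ extends from $M$ to $Y$ by analytic continuation. By Lemma~\ref{lem:alg}, $M$ then lies in one of the removed graphs, which is impossible. So $p'(B_2)$ lies in countably many proper subvarieties, and the claim follows.

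The sets $p(B_1)$ and $p'(B_2)$ range over finitely many definable families. Over all blocks, they contain $O(N^{2\ell-1/2})$ and $O(N^{2\ell'-1/2})$ integer points, respectively. Discard the patterns with these parameters. Every remaining solution lies on the graph of a rearrangement.
\end{proof}

\section{Patterns with the same $\Theta$}\label{sec:theta}

We now show that $\Theta$ detects the rearrangements that change the tree.

\begin{proposition}\label{prop:theta}
Fix $L$. All but $o(m!)$ of the patterns $\sigma\in\S_m$ with $\ell(\sigma)\le L$ have the following property. If $\sigma$ is matched with $\tau$ by a direct rearrangement that does not map the tree of $\sigma$ to the tree of $\tau$, then $\Theta_\sigma\ne\Theta_\tau$.
\end{proposition}

For a given type, let $F_{jk}(v)$ be the integral in~\eqref{eq:P3}. We regard it as a function of a real parameter $v=Nu$, where $u$ has positive atom lengths with sum $1$ and $N$ is large. The first lemma gives an all-or-nothing principle for such integrals.

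\begin{lemma}\label{lem:laplace}
Let $u$ range over a connected open subset of an affine space, and consider integrals
$$
K(N,u)=\int_\Omega\prod_i\lambda_i(x)^{N\gamma_i(u)-1}\,dx .
$$
Here $\Omega$ is a product of open simplices of total dimension $d\ge1$, the $\lambda_i$ are positive affine functions on $\Omega$ that include all barycentric coordinates, and the $\gamma_i$ are positive affine functions of $u$. Put $\phi_u=-\sum\gamma_i(u)\log\lambda_i$, and call $\mu(u)=\min\phi_u$ the rate of $K$.
\begin{enumerate}
\item The rate is real analytic, and $K\sim c(u)N^{-d/2}e^{-N\mu(u)}$ with $c(u)>0$.
\item A finite linear combination of such integrals with the same rate $\mu$ either vanishes identically or equals $(c(u)+o(1))N^{-\kappa}e^{-N\mu(u)}$, locally uniformly in $u$. Here $\kappa$ is a constant, and $c$ is real analytic and not identically zero.
\end{enumerate}
\end{lemma}

\begin{proof}
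The function $\phi_u$ has a positive definite Hessian and tends to infinity at the boundary of $\Omega$. So it has a unique minimum $x_0(u)$, which is analytic in $u$. Write $x=x_0+\varrho\xi$ with $|\xi|=1$, and put $t=\varrho\sqrt{(\phi_u(x)-\mu)/\varrho^2}$. This is an analytic function of $(\varrho,\xi,u)$. For fixed $\xi$ and $u$ it has a positive derivative in $\varrho$, and it maps the admissible interval onto $\R$. Hence $\varrho$ is analytic in $(t,\xi,u)$, and
$$
K=e^{-N\mu}\int_0^\infty e^{-Nt^2}h(t,u)\,dt,\qquad h(t,u)=\int_{|\xi|=1}\frac{\varrho^{d-1}\,\partial_t\varrho}{\prod_i\lambda_i(x)}\,d\xi .
$$
The function $h$ is analytic for all real $t$, and it starts at $t=0$ with a positive multiple of $t^{d-1}$. This gives part~1. A linear combination as in part~2 has the same form, again with an analytic $h$. If all Taylor coefficients of $h$ at $t=0$ vanish identically in $u$, then $h=0$. Otherwise the first nonzero coefficient gives the stated asymptotics.
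\end{proof}

The normalizing constant of a Dirichlet density is itself an integral of this kind. Hence
\begin{equation}\label{eq:asym}
F_{jk}(Nu)\sim c(u)N^{(j+k)/2}e^{-NI_{jk}(u)},\qquad I_{jk}=\sum_i\gamma_i\log\gamma_i+\min_x\Big(-\sum_i\gamma_i\log\lambda_i(x)\Big),
\end{equation}
with $c(u)>0$. With all lengths measured in $u$, the pairs $(\gamma_i,\lambda_i)$ of a weight and a form are:
\begin{itemize}
\item $(\theta_c,x_c)$ for each atom $c$;
\item $(|T|,x(H))$ for each pair $H,T$ of partners of level $j$;
\item $(|H|,x(T))$ for each pair $H,T$ of partners of level $k$.
\end{itemize}

The next lemma allows us to separate $F_{\ell\ell}$ from the other terms of $\Theta$.

\begin{lemma}\label{lem:rates}
For any type and any $(j,k)\ne(\ell,\ell)$, the functions $I_{jk}$ and $I_{\ell\ell}$ are different.
\end{lemma}

\begin{proof}
By symmetry between heads and tails, assume that $k<\ell$. Some cell of level $k$ contains two consecutive top cells $H_{i-1}$ and $H_i$. They cannot both contain their partners, for then the common endpoint of $T_{i-1}$ and $T_i$ would be that of $H_{i-1}$ and $H_i$. Let $H$ be one of the two whose partner $T$ is not contained in it. Suppose that $H$ contains $h$ atoms, of which $f$ are top tail cells.

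Give each of these $h$ atoms length $\eps\to0$, and give equal lengths to the other atoms. Put $\eta=\eps\log(1/\eps)$. Each weight either has a positive limit or is a multiple of $\eps$. Call it small in the latter case, and let $W\eps$ be the sum of the small weights. Then $\sum\gamma_i\log\gamma_i$ differs from its limit by $-W\eta+O(\eps)$.

Let $\mu(\eps)$ be the minimum in~\eqref{eq:asym}. Define $\mu(0)$ by dropping the small weights, and let $x^0$ attain it on the closed simplex. Let $W_0\eps$ be the sum of the small weights whose forms vanish at $x^0$. Then
$$
\mu(0)-O(\eps)\le\mu(\eps)\le\mu(0)+W_0\eta+O(\eps).
$$
The lower bound holds because every $-\log\lambda_i$ is nonnegative. The upper bound comes from the test point $(1-\eps)x^0+\eps\bar x$, where $\bar x$ is the barycentre. In particular, $I_{jk}$ and $I_{\ell\ell}$ have limits $I_{jk}(0)$ and $I_{\ell\ell}(0)$.

No head cell of level $k$ lies in $H$. So for $(j,k)$ we have $W\le h+f$, and
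$$
I_{jk}\ge I_{jk}(0)-(h+f)\eta-O(\eps).
$$
For $(\ell,\ell)$ we have $W=2h+f$. Every atom outside $H$ is positive at $x^0$, and hence so are $x(T)$ and $x(H')$ for every top head cell $H'\ne H$. The form $x(H)$ is also positive at $x^0$, since its weight $|T|$ is not small. So the only forms with small weight that can vanish at $x^0$ are at most $h-1$ of the atoms in $H$. Thus $W_0\le h-1$ and
$$
I_{\ell\ell}\le I_{\ell\ell}(0)-(h+f+1)\eta+O(\eps).
$$
The two bounds are incompatible with $I_{jk}=I_{\ell\ell}$.
\end{proof}

From now on, fix two types and a direct rearrangement between them. We use it to identify their top cells and their parameter spaces, and we mark the second type with primes.

\begin{lemma}\label{lem:tree}
If $F_{\ell\ell}=F'_{\ell\ell}$ on a nonempty open set of parameters at which all atoms of both types have length greater than $2$, then $\T=\T'$.
\end{lemma}

\begin{proof}
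We continue both sides analytically to points where they are second moments. For a top cell $C$, let $e_C$ be the length of its partner minus $1$. Consider
$$
M(\theta,e)=\int_{(0,\infty)^{2\ell+1}}\prod_c\frac{e^{-x_c}x_c^{\theta_c-1}}{\Gamma(\theta_c)}\prod_Cx(C)^{e_C}\,dx .
$$
Integrating out $\sum x_c$ shows that $M$ equals $F_{\ell\ell}$ times a nonzero factor that depends on $v$ but not on the tree. So $M=M'$ on the given open set.

For the moment, treat $\theta$ and $e$ as independent variables. The integral is holomorphic for $\operatorname{Re}\theta_c>2$ and $\operatorname{Re}e_C>-1$. For $-1<e_C<0$, substitute $x(C)^{e_C}=\Gamma(-e_C)^{-1}\int_0^\infty y^{-e_C-1}e^{-yx(C)}\,dy$. This gives
$$
M=\int_{(0,\infty)^{2\ell+2}}\psi(y)\prod_C\frac{y_C^{-e_C-1}}{\Gamma(-e_C)}\,dy,\qquad \psi(y)=\prod_{c=HT\in\T}(1+y_H+y_T)^{-\theta_c}.
$$
We continue this by the usual sector decomposition; see~\cite{bfp14} for such integrals in general. A sector is given by the list $y_{C_1}>\dots>y_{C_p}>1$ of the variables that exceed $1$. In it, substitute $y_{C_r}=1/(t_r\cdots t_p)$. The integral becomes one over a unit cube, of
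$$
\prod_{r\le p}t_r^{\nu_r-1}\prod_{C\notin\{C_1,\dots,C_p\}}y_C^{-e_C-1},\qquad\text{where}\quad \nu_r=\sum_{i\le r}e_{C_i}+\sum_{c\subseteq C_1\cup\dots\cup C_r}\theta_c,
$$
times a function that is smooth on the closed cube and entire in $\theta$, and times $\prod_C1/\Gamma(-e_C)$. Repeated integration by parts shows that the sector contributes an entire function times
\begin{equation}\label{eq:sector}
\prod_{r=1}^p\frac{\Gamma(\nu_r)}{\Gamma(-e_{C_r})}.
\end{equation}
Each $\nu_r$ is a nonconstant affine function of $v$. So $M$ and $M'$ extend to meromorphic functions on the complexification of $V$, and these extensions are equal.

Let $v^0\in V$ have positive integer coordinates, and approach it along a generic line. In~\eqref{eq:sector} there are $p$ simple zeros. There are at most $p-1$ simple poles, because $\nu_1=e_{C_1}+|C_1|\ge1$ at $v^0$. So the sectors with $p\ge1$ contribute nothing in the limit, and the sector with $p=0$ gives
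$$
\lim M=\prod_C\Big(-\frac{\partial}{\partial y_C}\Big)^{e_C}\psi\,\Big|_{y=0}.
$$
Given $i$ and $k$, let $v^0$ have $a_i=b_k=2$ and all other coordinates equal to $1$. The only nonzero exponents are then $e_{H_k}=e_{T_i}=1$. The limit is $a_kb_i+\theta_{ki}(v^0)$, where $\theta_{ki}$ is the linear form of the edge $H_kT_i$, or zero if there is no such edge. Therefore $\theta_{ki}(v^0)=\theta'_{ki}(v^0)$.

It remains to check that $\theta_{ki}(v^0)\ne0$ whenever $H_kT_i$ is an edge, for any type. Number the cells from left to right in that type. Up to exchanging heads and tails, $\theta_{ki}$ is either $a_k$ or $(a_0+\dots+a_k)-(b_0+\dots+b_{i-1})$. At $v^0$ the first is positive. The second equals $k-i+2$ if $i\le k$, and $k-i$ if $i>k$, so it is nonzero. Hence $\T$ and $\T'$ have the same edges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
It suffices to treat the fixed types and rearrangement, assuming that $\T\ne\T'$. The relevant parameters are $v=Nu$, where $u$ lies in the open convex set $\mathcal C$ on which the atom lengths of both types are positive with sum $1$. We may assume that $\mathcal C$ is nonempty. Split the terms of
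$$
m!^3(\Theta-\Theta')=\sum_{j,k}F_{jk}-\sum_{j,k}F'_{jk}
$$
into groups according to their function $I$ on $\mathcal C$. Multiplying by the product of all the Dirichlet normalizing constants turns every term into an integral as in Lemma~\ref{lem:laplace}. So part~2 of that lemma applies to each group.

Suppose that the group containing $F_{\ell\ell}$ sums to zero identically. By the power of $N$ in~\eqref{eq:asym}, it must contain $F'_{\ell\ell}$. By Lemma~\ref{lem:rates} and analyticity, it contains no other term of either type. So $F_{\ell\ell}=F'_{\ell\ell}$, which contradicts Lemma~\ref{lem:tree}.

Hence some group has a nonzero sum. Remove from $\mathcal C$ the points where two different functions $I$ agree, and those where the leading coefficient $c(u)$ of a nonzero group vanishes. These form a relatively closed set of measure zero. On any compact subset of the remainder, the nonzero group with the smallest value of $I$ dominates, and so $\Theta\ne\Theta'$ for large $N$. We may take this subset to be a finite union of cubes whose measure is arbitrarily close to that of $\mathcal C$. Therefore only $o(N^{2\ell})$ integer parameters satisfy $\Theta=\Theta'$.
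\end{proof}

\section{The order of typical patterns}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $L$. Let $\G_m^L$ consist of the patterns with $\ell(\sigma)\le L$ that are exceptional in neither Proposition~\ref{prop:delta} nor Proposition~\ref{prop:theta}. By~\eqref{eq:tail}, it has density at least $1-2/(L+1)!-o(1)$. Let $m$ be large and $\sigma,\tau\in\G_m^L$.

If $\Delta_\sigma\ne\Delta_\tau$, then by Lemma~\ref{lem:compare} the growth rates differ and are ordered by $\Delta$.

If $\Delta_\sigma=\Delta_\tau$, then by Proposition~\ref{prop:delta} the patterns are matched by a rearrangement. Reversing $\tau$ exchanges heads and tails, and preserves $\Delta_\tau$, $\Theta_\tau$ and the strong c-Wilf class. So we may assume that the rearrangement is direct. If it maps one tree to the other, Lemma~\ref{lem:match} shows that the patterns are strongly c-Wilf equivalent and that $\Theta_\sigma=\Theta_\tau$. Otherwise $\Theta_\sigma\ne\Theta_\tau$ by Proposition~\ref{prop:theta}. The numbers $P_j$ agree by Lemma~\ref{lem:match}, so by Lemma~\ref{lem:compare} the growth rates differ and are ordered by $-\Theta$.

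These three cases prove both statements for $\G_m^L$. Finally, take $\G_m=\G_m^{L(m)}$, where $L(m)\to\infty$ slowly enough, and let $\G_m$ be empty for small $m$.
\end{proof}

The proof does not describe $\G_m$ explicitly, and it gives no rate for the convergence of its density. By Lemma~\ref{lem:compare}, a pattern $\sigma\in\G_m$ can also be compared with every $\tau\in\S_m$ such that $\Delta_\tau\ne\Delta_\sigma$. Our treatment of ties, however, needs both patterns to be typical. We do not know whether $\rho_\sigma=\rho_\tau$ implies c-Wilf equivalence for all patterns.

\end{document}
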